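\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ssG}{\mathsf G}
\newcommand{\ssF}{\mathsf F}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Spin}{\mathit{Spin}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

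\title[Smooth affine spherical varieties in positive characteristic]
{Classification of smooth affine spherical varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$. We extend the Knop--Van Steirteghem classification of primitive spherical triples to every $p$. Up to isogeny the list is the complex one if $p\ne2$, while for $p=2$ it has eleven further entries with non-zero fiber. We also prove that a smooth affine spherical $G$-variety is a homogeneous vector bundle if $p\ge5$, that it is one up to finite bijective morphisms if $p=3$, and that neither statement extends to a smaller prime. For $p\ne2$ this classifies the smooth affine spherical varieties up to coverings, central tori, and $\Gm$-fibrations.
\end{abstract}

\maketitle

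\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$, with Borel subgroup $B$. The \emph{spherical} $G$-varieties are the normal ones which contain a dense $B$-orbit. For $k=\CC$, Knop and Van Steirteghem \cite{KVS} determined those which are smooth and affine, up to coverings, central tori and $\Gm$-fibrations. Their argument has two parts. First, Luna's slice theorem \cite{Lu} presents such a variety as a vector bundle $G\times^HV$. Second, the primitive spherical triples $(G,H,V)$ are listed. In this paper we deal with both parts when $k$ has characteristic $p>0$.

Over $\CC$, Losev \cite{Lo} has since proved that a smooth affine spherical variety is determined by its weight monoid, and Pezzini and Van Steirteghem \cite{PVS} have characterized the monoids which occur. For $p>0$, the known results concern the case $V=0$. Brundan \cite{Bru} showed that the subgroups in Kr\"amer's list \cite{Kr} stay spherical modulo $p$. Knop and R\"ohrle classified all connected reductive spherical subgroups, first of simple groups \cite{KR1} and recently of semisimple groups \cite{KR2}, the latter extending work of Brion \cite{Bri} and Mikityuk \cite{Mi}. We know of no such extension in the opposite case $H=G$, that of spherical modules, which over $\CC$ is due to Kac \cite{Kac}, Benson--Ratcliff \cite{BeR} and Leahy \cite{Le}.

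Our first result, Theorem~\ref{main}, lists the primitive spherical triples for every $p$. If $p\ne2$ they all come from characteristic zero, up to isogenies and Frobenius twists. If $p=2$ one has to add Table~\ref{new}. It contains three new spherical modules, several infinite series, and a triple with $G=\ssF_4$, a group which occurs in no complex primitive triple with $V\ne0$.

Our second result, Theorem~\ref{slice}, replaces the slice theorem. The version of that theorem for $p>0$ in \cite{BaR} requires a separable orbit and an invariant complement to its tangent space, and neither is given in our situation. We prove that for $p\ge5$ every smooth affine spherical variety is nevertheless isomorphic to the normal bundle of its closed orbit. No separability is assumed. For $p=3$ this is false, but it is true up to finite bijective morphisms. For $p=2$ even the weaker statement is false. So for $p=2$ our list describes the normal bundles, up to semisimplification of the fiber. We do not classify the varieties which have a given normal bundle in that characteristic.

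For the list we use the principal subgroup and the cutting lemma of \cite{KVS}, together with reduction modulo $p$ as developed in \cite{KR1}. What remains is to control Frobenius twists and the simple modules which do not lift. For the slice theorem we start from Knop's theorem that spherical roots form non-acute angles if $p\ne2$ \cite{Kn4}. It yields a contraction onto the closed orbit, whose fiber we linearize by an argument in semisimple rank one. Non-reduced isotropy groups are then handled by a rigidity statement (Proposition~\ref{normalizer}). It is proved by degeneration to horospherical subgroup schemes, which were studied by Maccan and Terpereau \cite{MT}.

\subsection*{Notation}
From now on $p>0$, and $q$ denotes a power of $p$. Groups are reduced unless they are called group schemes. We write $B=TU$, and $B^-=TU^-$ for the opposite Borel subgroup. The $r$-th Frobenius kernel of $G$ is ${}_rG$, and $V^{(q)}$ is the Frobenius twist of a module $V$. An \emph{eigenfunction} is a non-zero $B$-semi-invariant regular function. For an irreducible affine $G$-variety $X$, the weights of the eigenfunctions span a rational cone $\cC(X)$ and a $\QQ$-vector space $\Xi(X)$. Fundamental weights are numbered as in \cite{KVS}.

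\section{Primitive spherical triples}\label{sec:triples}

Let $X$ be a smooth affine spherical $G$-variety, $Y$ its closed orbit, and $y\in Y$. The isotropy group scheme $G_y$ acts on $V=T_yX/T_yY$, and $N=G\times^{G_y}V$ is the normal bundle of $Y$. Since $Y$ is affine, $H=(G_y)^\circ_\red$ is reductive \cite{Ri}.

\begin{theorem}\label{slice}
Assume $p\ne2$.
\begin{enumerate}
\item If $p\ge5$, or if the isotropy group schemes in the open orbit of $X$ are reduced, then $X$ is $G$-isomorphic to $N$.
\item In all cases there are an affine spherical variety $\tilde X$ and finite bijective $G$-morphisms $X\leftarrow\tilde X\rightarrow N$.
\item The $H$-module $V$ is semisimple.
\end{enumerate}
\end{theorem}

The proof is given in Sections~\ref{sec:normal} and~\ref{sec:nonred}. The next two examples show that the hypotheses on $p$ are needed.

\begin{example}[$p=3$]
Let $G=SL_3$, with $SL_2\subset GL_2$ in the upper left corner. For $u\in k^2$ put
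\[
w(u)=\begin{pmatrix}0&u\\ u^tJ&0\end{pmatrix},\qquad\text{where }J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
These matrices form an $SL_2$-stable subspace $\mf w\subset\mf g$, and $w(u)^3=0$. Because $p=3$, the block diagonal part of $\mf g$ is $\mf{sl}_2\oplus k\cdot1$. Hence $\mf k=\mf{sl}_2\oplus k\cdot1\oplus\mf w$ is a restricted subalgebra. Let $K$ be the product of $SL_2$ with the subgroup scheme of ${}_1G$ corresponding to $\mf k$. The matrix $\mathrm{diag}(t,t,t^{-2})$ normalizes $\mf k$ only if $t^6=1$. As $N_G(SL_2)=GL_2$, the space $G/K$ has only finitely many equivariant automorphisms.

The line bundle $\tilde X=G\times^{GL_2}k_{\det}$ is spherical with open orbit $G/SL_2$. Define $X$ by $k[X]=k[\tilde X]\cap k(G/K)$. This ring is normal and contains $k[\tilde X]^3$. So $X$ is an affine spherical variety consisting of $G/K$ and one orbit of codimension one, and normality forces it to be smooth. If $X$ were a homogeneous vector bundle, scalar multiplication would give infinitely many automorphisms of $G/K$.
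\end{example}

\begin{example}[$p=2$]
Let $G=PGL_3$. For a quadratic form $\theta$ on $k^3$, with polar form $\beta_\theta$, and a vector $n\in k^3$, consider
\[
X=\{([\theta],[n])\in\PP^5\times\PP^2\mid\beta_\theta(n,\cdot)=0,\ \theta(n)\ne0\}.
\]
The fiber of $X$ over $[0:0:1]$ consists of the forms $ax^2+bxy+cy^2+z^2$. Thus $X$ is the complement of an ample divisor in a $\PP^3$-bundle over $\PP^2$, so it is smooth and affine. It has two orbits. The open one ($b\ne0$) is the space of smooth conics, which is spherical with reduced isotropy group $PGL_2$. The closed one ($b=0$) consists of the pairs of a double line and a point outside it. The group of a smooth conic preserves no line. Therefore neither $X$ nor any finite covering of $X$ maps equivariantly to $Y$, and parts (1) and (2) of the theorem fail. Part (3) fails for the spherical $GL_3$-module of quadratic forms.
\end{example}

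We now translate \cite[Definition~2.7]{KVS} from Lie algebras to groups.

\begin{defn}\label{def}
\begin{enumerate}
\item A \emph{triple} $(G,H,V)$ consists of simply connected semisimple groups $G$ and $H$, a homomorphism $H\to G$ with finite kernel, and a direct sum $V=V_1\oplus\dots\oplus V_t$ of simple $H$-modules. A \emph{pair} is a triple with $V=0$.
\item Let $S$ be a maximal torus of the centralizer of $H$ in $G$, and let $Z=\Gm^t$ scale the summands of $V$. The triple is \emph{spherical} if $B\times H\times S\times Z$ has a dense orbit in $G\times V$ under the action $(b,h,s,z)(g,v)=(bgs^{-1}h^{-1},hzv)$.
\item \emph{Isogeny} of triples is the equivalence relation generated by three operations: composing $H\to G$ with an isogeny $G\to G_1$, pulling back along an isogeny $H_1\to H$, and replacing one $V_i$ by $V_i^{(p)}$.
\item A triple is \emph{primitive} if it is not a proper product and is not of the form $(G,G,0)$ or $(1,1,V)$ up to isogeny.
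\end{enumerate}
\end{defn}

Isogenies between simply connected groups are bijective, so they preserve sphericality and primitivity.

\begin{prop}
Let $X$ be a smooth affine spherical $G$-variety, for any $p$. Let $G'$ and $H'$ be the simply connected covers of the derived groups of $G$ and $H$, and let $V^{ss}$ be the sum of the composition factors of $V$. Then $(G',H',V^{ss})$ is a spherical triple. Up to isogeny, every spherical triple is obtained in this way.
\end{prop}

\begin{proof}
Lemma~\ref{special}, applied to the deformation of $X$ to $N$, shows that $N$ is spherical. Hence so are $G\times^HV$ and, by Corollary~\ref{lift}, $G\times^HV^{ss}$. The connected center of $H$ acts on $V^{ss}$ through $Z$, and modulo the center of $G$ it lies in a suitable $S$. This gives the first assertion.

For the second we use Theorem~\ref{main}. Let $(G,H,V)$ be a product of triples listed there. The reduced kernel of $H\to G$ acts trivially on $V$, by \cite[proof of Theorem~2.9]{KVS} and by inspection of Table~\ref{new}. After a Frobenius twist of $V$ the whole kernel does. If $H_1$ is the image of $H$, then $(G\times S\times Z)\times^{H_1\times S\times Z}V$ is the desired variety, with $S$ embedded diagonally in $G\times S$.
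\end{proof}

\section{Diagrams}

The pair $(G,H)$ is the \emph{base} of the triple, and its indecomposable factors are the \emph{base components}. In contrast to \cite{KVS}, we include the factors $(H_j,H_j)$ with $H_j$ simple, and call them \emph{trivial}.

Each complex primitive spherical pair \cite[Tables~4 and~5]{KVS} has, together with its torus $S$, a form over $\ZZ$; see \cite{KR1,KR2}. We call the resulting pairs over $k$, the trivial components, and their products \emph{standard}. The classification of Knop and R\"ohrle, applied to the subgroup $HS$, reads as follows.

\begin{theorem}[\cite{KR1,KR2}]\label{KR}
A primitive spherical pair is isogenous to a standard pair or, if $p=2$, to item 12 or 13 of Table~\ref{new}. The torus $S$ of a standard pair is the reduction of the complex one, and $S=1$ for items 12 and 13.
\end{theorem}

A sufficiently high Frobenius twist of a module descends along any given bijective isogeny. So every spherical triple is isogenous to one whose base components are exactly the pairs of this theorem.

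Write $H=\prod_jH_j$ with $H_j$ simple, and $V_i=\bigotimes_jV_{ij}$ with $V_{ij}$ a simple $H_j$-module. The \emph{diagram} of the triple is the following bipartite graph. Its vertices are the base components and the summands $V_i$. Each non-trivial $V_{ij}$ gives an edge from $V_i$ to the base component containing $H_j$, and we say that this edge is \emph{at} $H_j$. Two edges with the same ends count as a cycle. This is the graph of \cite[\S3]{KVS} with every base component contracted to a point. The diagram of a primitive triple is connected.

\section{The classification}

A complex spherical triple has a \emph{reduction} over $k$: take the standard base, and replace each simple summand by the Weyl module with the same highest weight. For the triples of \cite[Theorem~4.1]{KVS} these Weyl modules are simple, except when $p=2$ and $V$ is the symmetric square for $SL_n$, the vector representation of $\Spin_{2n+1}$, or the seven-dimensional module of $\ssG_2$. We leave out these exceptions and call the remaining reductions \emph{classical}.

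\begin{theorem}\label{main}
\begin{enumerate}
\item If $p\ne2$, every primitive spherical triple is isogenous to a classical one.
\item If $p=2$, every primitive spherical triple is isogenous to a classical one or to an item of Table~\ref{new}.
\end{enumerate}
Conversely, all these triples are spherical.
\end{theorem}

\noindent\textbf{Explanation of the table.}
For $p=2$ there are special isogenies $\Spin_{2n+1}\to Sp_{2n}\to\Spin_{2n+1}$. For either group, $k^{2n}$ denotes the simple module of highest weight $\omega_1$, and $\Delta_n$ the one of highest weight $\omega_n$, which has dimension $2^n$. Thus the module $k^4$ of $\Spin_5$ is the module $\Delta_2$ of $Sp_4$. The simple $\ssG_2$-module of highest weight $\omega_1$ is $k^6$. In items 10 and 11, $(G_1,H_1,W)$ stands for one of
\begin{equation}\label{tails}
\begin{aligned}
&(SL_r,SL_r,k^r),\ r\ge1,&&(Sp_{2r},Sp_{2r},k^{2r}),\ r\ge2,\\
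&(Sp_{2r+2},Sp_2\times Sp_{2r},k^2),\ r\ge1,\quad&&(\Spin_7,SL_4,k^4).
\end{aligned}
\end{equation}
The second line arises from the first by the inference rules of \cite[Table~3]{KVS}.

\section{Tools}

We often use that an irreducible $G$-variety with a dense $B$-orbit has only finitely many $B$-orbits \cite[Corollary~2.6]{Kn2}. In particular, every $B$-subquotient of a spherical module has a dense $B$-orbit.

\subsection{Specialization}
The following is a variant of \cite[Theorem~3.4]{KR1}. The ring $R$ is either $k[t]_{(t)}$ or the ring of Witt vectors of $k$.

\begin{lemma}\label{special}
Let a split reductive $R$-group scheme act on a finitely generated flat $R$-domain $A$. Assume that the geometric generic fiber $X_1$ of $\Spec A$ is integral and that the special fiber is irreducible. Let $X_0$ be the reduced special fiber. Then:
\begin{enumerate}
\item every eigenfunction on $X_0$ has a $q$-th power which lifts to a semi-invariant in $A$;
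\item $\cC(X_0)=\cC(X_1)$;
\item $X_0$ has a dense $B$-orbit if and only if $X_1$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $A^U$ is finitely generated and (1) holds, by \cite{FvdK}; see also \cite[Lemma~3.2, Remark~3.3]{KR1}. Hence $\cC(X_0)\subseteq\cC(X_1)$. Let $\lambda$ be the weight of an eigenfunction on $X_1$. The morphism $\Proj\bigoplus_{n\ge0}A^U_{n\lambda}\to\Spec A^B$ is proper and dominant, hence surjective, and its target has a non-empty special fiber. So some semi-invariant of weight $n\lambda$, $n>0$, does not vanish on $X_0$. This proves (2).

By (1), $X_0/\!/U$ is homeomorphic to the special fiber of $\Spec A^U$. It therefore has the same dimension as $X_1/\!/U$. Since an irreducible affine variety $X$ has a dense $B$-orbit exactly when $\dim X/\!/U=\dim\cC(X)$, (3) follows.
\end{proof}

\begin{cor}\label{lift}
\begin{enumerate}
\item For $H\subseteq G$ reductive, the sphericality and the cone of $G\times^HV$ depend only on the composition factors of $V$. A module with a repeated composition factor is not spherical.
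\item Consider a triple with standard base whose summands are simple Weyl modules. It is spherical if and only if the corresponding complex triple is.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), degenerate $V$ to $V^{ss}$. A repeated summand gives two independent eigenfunctions of the same weight. For (2), let $G\times S\times Z$ act on $(G\times V)/\!/H$, all taken over the Witt ring. Forming this quotient commutes with reduction up to a finite bijective morphism \cite{FvdK}, so the lemma applies.
\end{proof}

In particular, the classical triples are spherical.

\subsection{Criterion for sphericality}
We need \cite[Theorem~5.3]{KVS} over $k$. Up to isogeny the principal subgroup is described in \cite{KR2}, but we also have to know how it sits in $H$.

\begin{prop}\label{crit}
Let $(G,H)$ be standard, and let $\mc H$ be the form of $H$ over the Witt ring $R$. There is a homomorphism $\mc L\to\mc H$ of split reductive $R$-group schemes with the following properties.
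\begin{enumerate}
\item In characteristic zero, the Lie algebra of its image is the principal subalgebra of \cite[Definition~5.1]{KVS}.
\item If $L$ is the special fiber of $\mc L$, then a triple $(G,H,V)$ is spherical if and only if $V$ is a spherical $L\times Z$-module.
\end{enumerate}
\end{prop}

\begin{proof}
Script letters denote forms over $R$. Divide $\mc H\times\mc S$ by a finite central subgroup scheme so that the quotient $\bar{\mc H}\to\mc G$ is injective in characteristic zero. By Lemma~\ref{special}, the space $\Xi=\Xi(G/\bar H)$ is the same in both fibers. Let $\mc P\supseteq\mc B$ be the parabolic attached to the simple roots orthogonal to $\Xi$. Let $\mc L_0\subseteq\mc P/\mc P_u$ be the common kernel of all characters lying in $\Xi$. It is split reductive with connected fibers.

After conjugation by an element of $\mc G(R)$, the set $B\bar H$ is open in the special fiber of $\mc G$, and by semicontinuity in the generic fiber as well. In either fiber, let $Q$ be the identity component of the reduced preimage of $P$ in $\bar H$. The local structure theorem \cite[Theorem~4.1]{KR1} says that $Q$ maps onto $L_0$ with finite kernel. So the identity component of the preimage of $B$ in $\bar H$ is a Borel subgroup of $Q$. In characteristic zero, $Q\to L_0$ is an isomorphism, and $Q$ is the connected generic isotropy group of \cite[Lemma~5.2]{KVS}, as these two reductive groups share a Borel subgroup.

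Let $\mc L$ be the closure in $\bar{\mc H}$ of the group $Q$ of the generic fiber. The homomorphism $\mc L\to\mc L_0$ is birational and quasi-finite. By Zariski's main theorem it is an open immersion, hence an isomorphism. Thus the special fiber of $\mc L$ is the group $Q$ over $k$. Finally, replace $\mc L$ by a central cover which maps to $\mc H\times\mc S$, and project to $\mc H$. Property (2) now follows from Definition~\ref{def}, by passing to the stabilizer of $1\in G$.
\end{proof}

A maximal torus of $\mc L$ maps into a maximal torus of $\mc H$. Therefore formal characters restrict from $H$ to $L$ exactly as they do over $\CC$. By Corollary~\ref{lift}(1) this is all the information we need, and it can be read from \cite[Tables~4--6]{KVS}.

\subsection{The cutting lemma}
The argument of \cite[\S5]{KVS} for cutting a summand is valid for every $p$.

\begin{lemma}\label{cut}
If $(G,H,V'\oplus(W_1\otimes W_2))$ is a spherical triple, with $W_1\otimes W_2$ simple, then so are the triples with fibers $V'\oplus W_1\oplus W_2$, $V'\oplus W_1$, and $V'$.
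\end{lemma}

\begin{proof}
Let $C\subseteq W_1\otimes W_2$ be the cone of pure tensors. There are finitely many orbits in $G\times V'\times C$, so one of them is dense. The general fibers of $W_1\oplus W_2\to C$ are orbits of the additional scaling factor. This gives the first case, and the others follow by projection.
\end{proof}

Thus we may \emph{cut} a diagram at a summand and \emph{erase} any edges. It follows that each $V_{ij}$ is a spherical $H_j\times\Gm$-module.

\subsection{Simple modules}

\begin{lemma}\label{simple}
Let $H$ be simple and simply connected. A non-trivial simple module which is spherical for $H\times\Gm$ has the form $M^{(q)}$ with $M$ restricted. Either $M$ is a Weyl module, or it is one of the following:
\begin{itemize}
\item[--] $p=2$: the module $k^{2n}$ of $\Spin_{2n+1}$ $(n\ge2)$, the module $\Delta_n$ of $Sp_{2n}$ $(2\le n\le4)$, or the module $k^6$ of $\ssG_2$;
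\item[--] $p=3$: the seven-dimensional $\ssG_2$-module of highest weight $\omega_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The module has dimension at most $\dim B_H+1$. If $d$ is the least dimension of a non-trivial $H$-module, then $\dim B_H+1\le d(d+1)/2<d^2$. So Steinberg's tensor product decomposition has only one non-trivial factor. By \cite[Theorems~4.4 and~5.1]{Lue}, the restricted simple modules within the bound which are not Weyl modules are those in the statement and three more: $(\mathsf C_3,\omega_2)$ and $(\ssF_4,\omega_4)$ for $p=3$, and $(\ssF_4,\omega_1)$ for $p=2$.

In these three cases the weights are $0$ and all roots of one length. Take two adjacent simple roots of that length. The weight spaces for the weights in their span form a $B_H$-subquotient of dimension at least $7$. The group $B_H\times\Gm$ acts on it through a group of dimension $6$, so there is no dense orbit.
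\end{proof}

If $V_{ij}=M^{(q)}$, we call $M$ the \emph{label} and $q$ the \emph{exponent} of the edge. The edge is \emph{ordinary} if $M$ is a Weyl module, and \emph{exotic} otherwise. By Corollary~\ref{lift}, ordinary labels come from Kac's list \cite[Table~1]{KVS}.

\section{Trees and cycles}

\begin{prop}\label{ordinary}
Consider a primitive spherical triple with standard base and only ordinary edges. Then its diagram is a tree, and the triple is isogenous to the classical triple with the same base and labels.
\end{prop}

\begin{proof}
Suppose first that the diagram is a tree. Multiplying all exponents at one vertex by $p$ is an isogeny. For a summand this holds by definition, and for a base component it holds because the component is defined over $\mathbb F_p$. In a tree, such moves can make all exponents equal, and then we can remove them by untwisting the summands. Now apply Corollary~\ref{lift}(2).

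Next suppose that there is a cycle. Erase all other edges and discard the isolated vertices. Cutting one summand $W_1\otimes W_2$ produces a path, which corresponds to a classical triple by the first part. On each of its two end summands only one simple factor acts, and these two factors are different. The only such entry in the tables of \cite{KVS} is $(Sp_{2m+2},Sp_{2m}\times Sp_2,k^{2m}\oplus k^2)$ with $m\ge1$; compare \cite[\S10]{KVS}. So before the cut we had $V=(k^{2m})^{(q)}\otimes(k^2)^{(q')}$. Here $L=Sp_{2m-2}\times SL_2$. The composition factors of $V$ on which $Sp_{2m-2}$ acts trivially have total dimension $4$. A Borel subgroup of $L\times Z$ acts on their sum through a group of dimension $3$, which contradicts Proposition~\ref{crit}.
\end{proof}

For $p\ge5$ there are no exotic edges, so Theorem~\ref{main} is proved in that case.

\section{The base components}

In this section the triple is primitive and spherical, and its base is standard. We determine where exotic edges can occur. Fix a simple factor $H_j$. Let $L_j$ be the image of $L$ in $H_j$, and let $b$ be the dimension of a Borel subgroup of $L_j$.

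\begin{lemma}\label{test}
Let $M_1,\dots,M_s$ be the labels of some of the edges at $H_j$. Then $M_1\oplus\dots\oplus M_s$ is spherical for $L_j\times\Gm^s$. In particular,
\begin{equation}\label{ineq1}
\dim M_1+\dots+\dim M_s\le b+s.
\end{equation}
If the summand of the first edge has a second edge, then $(M_1\otimes k^2)\oplus M_2\oplus\dots\oplus M_s$ is spherical for $L_j\times GL_2\times\Gm^{s-1}$. In particular,
\begin{equation}\label{ineq2}
2\dim M_1+\dim M_2+\dots+\dim M_s\le b+s+2.
\end{equation}
\end{lemma}

\begin{proof}
Erase the other edges, untwist, and use Proposition~\ref{crit}. In the second case the first summand is $M_1^{(q)}\otimes W$ with $\dim W\ge2$. Under a Borel subgroup, $W$ has a two-dimensional quotient. We pass to this quotient and enlarge the group acting on it to a Borel subgroup of $GL_2$, after which the twist is immaterial.
\end{proof}

\begin{lemma}\label{trivbase}
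Let $(H_j,H_j)$ be a trivial base component with an exotic edge. Then either a special isogeny of $H_j$ makes all edges at $H_j$ ordinary, or $p=2$ and the triple is isogenous to item 1 or 2 of Table~\ref{new}. These two items are spherical.
\end{lemma}

\begin{proof}
Here $L_j=H_j$. For $H_j=\ssG_2$ we have $b=8$, and all labels have dimension at least $6$. By \eqref{ineq1} and \eqref{ineq2} the diagram has a single edge. For $p=3$ the special isogeny makes it ordinary. For $p=2$ we obtain item 1, which is spherical because $k^6$ is a quotient of the seven-dimensional Weyl module.

In the other cases $p=2$, and we may assume $H_j=Sp_{2n}$ with $n\ge2$. The possible labels are $k^{2n}$ and $\Delta_n$. If only one of them occurs, it is ordinary for $Sp_{2n}$ or for $\Spin_{2n+1}$. If both occur, \eqref{ineq1} reads $2n+2^n\le n^2+n+2$. This forces $n\in\{2,3\}$, and equality holds. So \eqref{ineq1} and \eqref{ineq2} exclude any further edge, and we have item 2.

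Conversely, the stabilizer in $B_{H_j}\times\Gm$ of a general vector of $k^{2n}$ is a Borel subgroup of a Levi subgroup $Sp_{2n-2}\times\Gm$. Under this Levi subgroup, $\Delta_n=\Delta_{n-1}\otimes(\chi\oplus\chi^{-1})$ with $\chi$ a non-trivial character. Together with the remaining scalars this is, up to isogeny, the spherical module $k^{2n-2}\oplus k^{2n-2}$ of $Sp_{2n-2}\times\Gm^2$.
\end{proof}

\begin{lemma}\label{base}
Let $(G_0,H_0)$ be a non-trivial base component with an exotic edge at $H_j$, labeled $M$. Then $p=2$ and $(G_0,H_0,M)$ appears in Table~\ref{bases}. The triples in that table, which are items 3--9 of Table~\ref{new}, are spherical.
\end{lemma}

\begin{proof}
We go through the pairs of \cite[Tables~4 and~5]{KVS} which have a factor as in Lemma~\ref{simple}.

For the pair of type $(SO_{2n+1+m},SO_{2n+1}\times SO_m)$ with $m\ge2$, the complex group $L_j$ lies in $\Spin_{2n-1}$. So $k^{2n}$ has two trivial composition factors and is not spherical for $L_j\times\Gm$. All other cases outside Table~\ref{bases} violate $\dim M\le b+1$:
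\begin{itemize}
\item[--] The group $L_j$ is a torus or has rank at most one for the pairs of type $(SL_n,SO_n)$, $(SL_{2n+1},Sp_{2n})$, $(SO_8,\ssG_2)$, $(SO_{10},\Spin_7)$, $(\ssF_4,\mathsf C_3\mathsf A_1)$, $(\mathsf E_6,\mathsf C_4)$, and for rows 1 and 3 of \cite[Table~5]{KVS}. Then $b+1\le\max(3,\rk H_j+1)<\dim M$.
\item[--] We have $H_j=Sp_{2n}$ and $L_j\subseteq Sp_{2n-2}$ for $(Sp_{2n+2},Sp_{2n})$ and for rows 4, 5, 7 and 8 of \cite[Table~5]{KVS}. Then $b+1\le n^2-n+1<2^n$.
\item[--] There remain members of the series $(SL_{2n},Sp_{2n})$, of the series $(Sp_{2m+2n},Sp_{2m}\times Sp_{2n})$, and of row 6 of \cite[Table~5]{KVS}. For these, either $H_j=Sp_6$ and $L_j=SL_2^3$, so that $b+1=7<8$, or $H_j=Sp_8$ and $L_j\subseteq Sp_6\times Sp_2$, so that $b+1\le15<16$.
\end{itemize}
For $p=3$ only $(\Spin_7,\ssG_2)$ is left, and there $b+1=6<7$.

The restrictions in Table~\ref{bases} are computed from characters. The character of $k^{2n}$, or of $k^6$ for $\ssG_2$, is the complex character of highest weight $\omega_1$ minus $1$. The weights of $\Delta_n$ for $Sp_{2n}$ are $\pm\varepsilon_1\pm\dots\pm\varepsilon_n$. Up to isogeny, each restriction is the reduction of a module which is spherical for $L_j\times\Gm$ by \cite[Table~1]{KVS}. In case (b), one scalar suffices by the list following \cite[Lemma~5.4]{KVS}.
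\end{proof}

\section{Exotic extensions}

\begin{lemma}\label{extend}
In the situation of Lemma~\ref{base}, the exotic edge is the only edge at $H_j$ and the only edge of its summand. It is the only edge of the whole diagram, unless
\begin{equation}\label{open}
(G_0,H_0,M)=(Sp_{2n+2},Sp_{2n}\times Sp_2,\Delta_n),\qquad n\in\{2,3\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M'$ be the label of a second edge at $H_j$. In cases (b)--(f) of Table~\ref{bases} we have $\dim M+\dim M'>b+2$ and $2\dim M>b+3$, so the first assertion follows from Lemma~\ref{test}. In case (a), $M'=\Delta_n$ is excluded by $2n+2^n>n^2+2$. Moreover $k^{2n}\oplus k^{2n}$ is not spherical for $SO_{2n}\times\Gm^2$, and $k^{2n}\otimes k^2$ is not spherical for $SO_{2n}\times GL_2$, by \cite[Table~1]{KVS}. This proves the first assertion, and also the second when $H_0$ is simple.

It remains to exclude an edge, labeled $M'$, at another factor of $H_0$ in case (d) with $m\ge2$ and in case (f). Consider the connected stabilizer in $B_L\times\Gm$ of a general vector of $M$. Its image in $L$ is a Borel subgroup of the following group $L'$.

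In case (d), $L=SL_2\times SL_2\times Sp_{2m-4}$ and $M=k^2\otimes k^2$. So $L'=\Gm\times Sp_{2m-4}$, with $\Gm$ diagonal in $SL_2\times SL_2$. Inside $Sp_{2m}$ this $\Gm$ is the center of a subgroup $GL_2\subset Sp_4$. In case (f), $L=Sp_{2n-2}\times\Gm\times Sp_{2m-2}$ and $\dim M=b+1$. So $L'=Sp_{2m-2}$, which is to be read as trivial for $m\le1$.

In both cases, the image of $L'$ in the factor acting on $M'$ is centralized by a subgroup $SL_2$. Hence $M'$ has a repeated composition factor under $L'$, and it is not spherical for $L'\times\Gm$. Thus $(G_0,H_0,M\oplus M')$ is not spherical.
\end{proof}

The remaining cases are settled by two further inference rules.

\begin{lemma}\label{rules}
Let $p=2$. Neither of the following replacements affects whether a triple is primitive and spherical.
\begin{enumerate}
\item The base is standard, the triple contains \eqref{open} with $\Delta_n$ a summand, and $Sp_{2n}$ acts on no other summand. Replace this base component by two trivial components $Sp_{2n-2}$ and $Sp_2$, and replace $\Delta_n$ by $k^{2n-2}\otimes k^2$.
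\item Item 12 or 13 is a base component, and its factor $\ssG_2$ acts trivially on $V$. Enlarge $\ssG_2$ to $Sp_6$ and add a summand $\Delta_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The principal subgroup of this component is $Sp_{2n-2}\times SL_2$, and its second factor maps isomorphically to $Sp_2$. The module $\Delta_n$ restricts to $\Delta_{n-1}\otimes k^2$. Here $\Delta_1=k^2$, and $\Delta_2$ is the pull-back of $k^4$ under the special isogeny of $Sp_4$. Now use Proposition~\ref{crit}.

(2) The group $\Spin_7\times\Gm$ has a dense orbit in its spin module, with connected stabilizer $\ssG_2$. By the special isogeny, the same holds for $Sp_6\times\Gm$ acting on $\Delta_3$. Since $S$ does not change, the two conditions of Definition~\ref{def}(2) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that the classical triples and items 1--9 are spherical. Rule (1) turns item 10 into a classical triple with fiber $(k^{2n-2}\otimes k^2)\oplus(k^2\otimes W)$, derived from the last entry of \cite[Table~1]{KVS}. Rule (2) turns items 11, 12 and 13 into items 10, 8 and 9, with $n=3$. So these are spherical as well.

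Now consider a primitive spherical triple, and assume first that its base is standard. By Lemma~\ref{trivbase}, either we have item 1 or 2, or we may assume that all edges at trivial components are ordinary. If no exotic edge is left, Proposition~\ref{ordinary} applies. Otherwise $p=2$, and by Lemmas~\ref{base} and~\ref{extend} either the triple is one of items 3--9, or every exotic edge is of the form \eqref{open}.

In the latter case we apply rule (1) to all exotic edges. By Proposition~\ref{ordinary} the result is classical up to twists. It has a summand $k^{2n-2}\otimes k^2$ which is joined only to trivial components. In \cite[Table~2]{KVS} every summand is joined to a non-trivial component, and the inference rules of \cite{KVS} preserve this property. So our triple is derived from \cite[Table~1]{KVS}. As $Sp_{2n-2}$ acts on only one summand, the fiber is $k^{2n-2}\otimes k^2$ or $(k^{2n-2}\otimes k^2)\oplus(k^2\otimes W)$, with $W$ as in \eqref{tails}. Summands created by different applications of rule (1) have no simple factor in common, so the rule was applied only once. The original diagram is therefore a tree, and we can remove its exponents as in Proposition~\ref{ordinary}. We obtain item 7 with $m=1$, item 8, or item 10.

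Finally, suppose that item 12 or 13 is a base component. If there were an edge at its factor $\ssG_2$, then erasing and projecting to $Sp_8$ would give a spherical triple $(Sp_8,\ssG_2\times Sp_2,M)$ with $\dim M\ge6$. This is impossible, because $\dim G/H=19$ and $\dim(B\times Z)=21$. So rule (2) applies to every such component. The result has a standard base, and a summand $\Delta_3$ for a factor $Sp_6\subset Sp_8$. By what we have proved it is item 8, or item 9 or 10 with $n=3$. Hence we started with item 12, 13 or 11.
\end{proof}

\section{The normal bundle}\label{sec:normal}

We turn to Theorem~\ref{slice}. Assume $p\ne2$, and let $X$, $Y$, $y$, $H$, $V$, $N$ be as in Section~\ref{sec:triples}. We use three facts about spherical varieties.
\begin{enumerate}
\item[(V1)] A $G$-invariant valuation is determined by its values on semi-invariants. In this way the invariant $\QQ$-valued valuations form a cone $\cV(X)\subseteq\Xi(X)^*$. It is defined by inequalities $v(\sigma)\le0$, where $\sigma$ runs through a finite set $\Sigma$ of non-negative combinations of simple roots, the spherical roots. The cone is unchanged by dominant, generically finite $G$-morphisms \cite[\S\S1,~5]{Kn1}.
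\item[(V2)] Call $v$ \emph{central} if $\pm v\in\cV(X)$. Suppose the open orbit is $G/K$ with $K$ reduced. Then a positive multiple $v'$ of a central $v$ comes from a one-parameter subgroup of $N_G(K)/K$, which acts with degree $v'(\lambda)$ on the semi-invariants of weight $\lambda$ \cite[\S6]{Kn1}.
\item[(V3)] For $p\ne2$, distinct spherical roots satisfy $(\sigma,\tau)\le0$ for a Weyl group invariant scalar product \cite[\S4]{Kn4}.
\end{enumerate}
The $\Gm$-action in (V2) fixes every invariant valuation. So it extends to any affine spherical variety with this open orbit, and grades its coordinate ring.

Let $G/K$ be the open orbit of $X$, where $K$ may be non-reduced. Let $\tilde X$ be the normalization of $X$ in $k(G/K_\red)$. Put $A=k[X]$ and $\tilde A=k[\tilde X]$, so that $\tilde A^q\subseteq A\subseteq\tilde A$ for large $q$. Let $v\in\cV(X)=\cV(\tilde X)$ be the order of vanishing along $Y$. Our aim is to show that $v$ is central.

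\subsection{The contraction}

\begin{lemma}\label{contraction}
There is a $G$-morphism $\pi$ from $X$ onto a homogeneous variety $Y'$ such that $\pi|_Y$ is bijective and the fibers of $\pi$ are connected.
\end{lemma}

\begin{proof}
Identify $\Xi(X)$ with its dual, and write $v=v_0-w$ with $v_0\perp\Sigma$ and $w\in\QQ\Sigma$. Then $(w,\sigma)\ge0$ for all $\sigma\in\Sigma$. The spherical roots lie in an open half-space and form non-acute angles. So they are linearly independent, and the inverse of their Gram matrix has non-negative entries. Hence $w$ is a non-negative combination of spherical roots, and $(w,\lambda)\ge0$ for dominant $\lambda$. We conclude that
\[
v_0(\lambda)\ge v(\lambda)\ge0\qquad\text{for all }\lambda\in\cC(X).
\]
The valuation $v_0$ is central, so it defines a grading $\tilde A=\bigoplus_d\tilde A_d$. Every non-zero $\tilde A_d$ contains an eigenfunction, so only degrees $d\ge0$ occur. The zero set of $\tilde A_{>0}$ contains the closed orbit $\tilde Y$. An eigenfunction in $\tilde A_0$ has $v=0$, so it does not vanish on $\tilde Y$. Therefore $\tilde A_{>0}$ is the ideal of $\tilde Y$. Thus $\Gm$ contracts $\tilde X$ onto $\tilde Y=\Spec\tilde A_0$, and the inclusion $\tilde A_0^q\subseteq A$ defines $\pi$.
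\end{proof}

Let $F$ be the reduced fiber of $\pi$ through $y$. It is an affine $H$-variety with $F\cap Y=\{y\}$ and $\dim F=\dim V$. The morphism $G\times^HF\to X$ is finite and surjective. We do not know that $F$ is smooth, but the following will do instead. Eigenfunctions on $F$ refer to a Borel subgroup $B_H$ of $H$.

\begin{lemma}\label{fiber}
The variety $F$ is irreducible, it has a dense $B_H$-orbit, and its normalization $F^\nu\to F$ is bijective. Every $B_H$-stable prime divisor of $F$ is the zero set of an eigenfunction.
\end{lemma}

\begin{proof}
Write $Y'=G/H'$, so that $H=(H')^\circ_\red$. The variety $X_1=X\times_{Y'}G/(H')^\circ$ is connected and \'etale over $X$, hence smooth. The morphism $G\times^HF\to X_1$ is finite and bijective. Inverting it up to a power of Frobenius gives a finite bijective morphism from a smooth variety onto $G\times^HF$. Pull this back along the smooth morphism $G\times F\to G\times^HF$. We find that $G\times F$ is the image of a smooth connected variety under a finite bijective morphism. Hence $F$ is irreducible, $F^\nu\to F$ is bijective, and every prime divisor of $F$ is locally the zero set of one function. Since $G\times^HF$ has a dense $B$-orbit, a connected solvable subgroup of $H$ has a dense orbit in $F$, and so does $B_H$. In particular $\{y\}$ is the only closed $H$-orbit.

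Let $D$ be a $B_H$-stable prime divisor of $F^\nu$. Some multiple of $D$ is Cartier with an $H$-linearized line bundle. By geometric reductivity, a power of this bundle has an $H$-semi-invariant section which does not vanish at $y$, and hence vanishes nowhere. So a multiple of $D$ is the divisor of a function. This function is invertible on the open $B_H$-orbit, so it is an eigenfunction. A $q$-th power of it lies in $k[F]$.
\end{proof}

\subsection{Linearization of the fiber}
The proof of the next lemma rests on the description of colors in semisimple rank one; compare \cite[\S2]{Kn3}.

\begin{lemma}\label{key}
Let $F$ be any irreducible affine $H$-variety with a dense $B_H$-orbit, and $V$ any spherical $H$-module with $\cC(F)=\cC(V)$. Let $f\in k[F]$ be an eigenfunction with irreducible zero set. Suppose its weight is $q\mu$, where $\mu$ is the highest weight of a composition factor of $V^*$. Then $f$ generates a simple $H$-module.
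\end{lemma}

\begin{proof}
We first prove the following for every simple root $\alpha$ of $H$, where $n_\alpha$ denotes the value of $\alpha^\vee$ on the weight of $f$.
\begin{itemize}
\item[$(*)$] If a power $q'$ of $p$ divides $n_\alpha$, then $f$ is fixed by the Frobenius kernel of order $q'$ in the root subgroup $U_{-\alpha}$.
\end{itemize}
Let $P$ be the minimal parabolic attached to $\alpha$, and let $z$ lie in the open $B_H$-orbit. The function $g\mapsto f(gz)$ on $P$ is a section of a line bundle of degree $n_\alpha$ on $B_H\backslash P=\PP^1$. Its divisor is invariant under the stabilizer $P_z$ and avoids the open $P_z$-orbit. So it is supported in at most two points. Two points in different $P_z$-orbits would give two $B_H$-orbits of codimension one in the zero set of $f$, contrary to irreducibility. The divisor is therefore $n_\alpha[a]$ or $\frac{n_\alpha}2([a]+[a'])$. Since $p$ is odd, its multiplicities are divisible by $q'$. So $f(u_{-\alpha}(x)z)$ is a polynomial in $x^{q'}$, which proves $(*)$.

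It suffices to show that the module $M$ generated by $f$ under each simple factor $H_j$ is simple, because the $H$-module generated by $f$ is a quotient of the tensor product of these. We take $H_j$ simply connected and assume that it acts non-trivially on $f$.

Assume first $(H_j,p)\ne(\ssG_2,3)$. Suppose that the highest weight of $M$ is divisible by $p$. Then $f$ is killed by the Borel subalgebra and, by $(*)$, by the negative simple root vectors. These generate the Lie algebra of $H_j$. So $M$ is the Frobenius twist of a highest weight module, whose generator again satisfies $(*)$. We repeat this until the highest weight is not divisible by $p$. By Lemma~\ref{simple} the Weyl module of that weight is simple, and hence so is $M$.

Now let $(H_j,p)=(\ssG_2,3)$. The highest weight of $M$ is $3^a\omega_1$ or $3^a\omega_2$. If $a>0$, the same vectors generate a subalgebra which contains all short root vectors. So $M$ descends along the special isogeny, and $(*)$ is inherited. Repeating this, we see that $M$ is the pull-back of a quotient of the Weyl module of weight $\omega_1$ or $\omega_2$. The first is simple, and the second has two composition factors, of highest weights $\omega_2$ and $\omega_1$. Thus, if $M$ were not simple, the restriction of $\cC(F)$ to $H_j$ would be two-dimensional. But by the first step in the proof of Lemma~\ref{trivbase}, $H_j$ acts on just one summand of $V^{ss}$, of dimension $7$. So the restriction of $\cC(V)$ to $H_j$ is a ray, as it is over $\CC$.
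\end{proof}

\begin{prop}\label{central}
The $H$-module $V=T_yX/T_yY$ is semisimple, and $v$ is central.
\end{prop}

\begin{proof}
Since $N$ is spherical by Lemma~\ref{special}, $V$ is a spherical $H$-module. If it is not semisimple, $V^*$ has a non-split subquotient $E$ of length two. After replacing $E$ by its contravariant dual if necessary, we may assume that $E$ is generated by a highest weight vector $f$ \cite[II.2.12--2.14]{Ja}. The module $E^*$ is spherical by Corollary~\ref{lift}, and the zero set of $f$ in $E^*$ is a hyperplane. This contradicts Lemma~\ref{key}.

Let $I\subset A$ be the ideal of $Y$ and $J=Ik[F]$. The surjection $\gr_IA\to\gr_Jk[F]$ makes $\Spec\gr_Jk[F]$ a closed subscheme of $N$. It is supported over $y$ and has dimension $\dim V$, so its reduced scheme is $V$. Thus every element of $J^d$ has a \emph{symbol} in $S^dV^*$. Lemma~\ref{special}, applied to the extended Rees algebra of $J$, gives $\cC(F)=\cC(V)$. It also shows the following. If $\ell$ is the highest weight vector of a simple summand $E\subseteq V^*$, then for large $q$ there is an eigenfunction $f\in J^q$ with symbol $\ell^q$.

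We claim that the zero set of $f$ is irreducible. The weights of the irreducible eigenfunctions on $V$ are linearly independent and generate $\cC(V)$. So the weight of $f$ spans an extremal ray of $\cC(F)$. Let $D$ be a component of the zero set, and let $f_D$ be an eigenfunction with zero set $D$ (Lemma~\ref{fiber}). On $F^\nu$, a power of $f$ is the product of $f_D$ with another eigenfunction. By extremality the weights of $f$ and $f_D$ are proportional. Hence these functions have proportional powers, and the claim follows.

By Lemma~\ref{key}, $f$ generates a simple submodule of $J^q$, which the symbol map identifies with $E^{(q)}$. Using one $q$ for all summands, we obtain an $H$-morphism $F\to V^{(q)}$. It is dominant, because its coordinates have algebraically independent symbols. So all the morphisms
\[
X\longleftarrow G\times^HF\longrightarrow G\times^HV^{(q)}\longleftarrow G\times^HV\longrightarrow N
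\]
are dominant and generically finite, and $\cV(X)=\cV(N)$ by (V1). The initial form of an eigenfunction of weight $\lambda$ on $X$ is an eigenfunction of weight $\lambda$ and degree $v(\lambda)$ on $N$. Thus $v$ corresponds to the degree along the fibers of $N$, which is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slice}]
Part (3) is contained in Proposition~\ref{central}. By the same proposition and (V2), a multiple of $v$ defines a grading of $\tilde A$. The lowest degree occurring in a function is an invariant valuation, and by (V1) it is that multiple of $v$. Hence
\[
\tilde A\simeq\gr_v\tilde A\supseteq\gr_vA=k[N]\supseteq(\gr_v\tilde A)^q.
\]
This proves (2). It also proves (1) when $K$ is reduced, since then $\tilde A=A$. For $p\ge5$, Proposition~\ref{normalizer} below shows that the $\Gm$-action on $G/K_\red$ descends to $G/K$. So $A=\tilde A\cap k(G/K)$ is a graded subalgebra, and $A\simeq\gr_vA=k[N]$.
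\end{proof}

\section{Non-reduced isotropy groups}\label{sec:nonred}

In this section $p\ge5$. For a simple root $\alpha$, let $P^\alpha\supseteq B$ be the maximal reduced parabolic not containing $U_{-\alpha}$. Wenzel \cite{We} proved that every subgroup scheme $P\supseteq B$ has the form
\begin{equation}\label{wenzel}
P=\bigcap_\alpha{}_{r_\alpha}G\,P^\alpha .
\end{equation}
Here $\alpha$ runs through the simple roots for which $U_{-\alpha}\cap P$ is finite, and $q_\alpha=p^{r_\alpha}$ is the order of this intersection.

The next lemma belongs to the theory of horospherical subgroup schemes of Maccan and Terpereau \cite{MT}. We include a proof of the statement we need.

\begin{lemma}\label{horo}
A connected subgroup scheme $Q\supseteq U$ of $G$ is normalized by $T$. It is determined by $QT$ and $Q\cap T$.
\end{lemma}

\begin{proof}
Put $Q'=\bigcap_{t\in T}tQt^{-1}$ and $P=Q'T$. Then $P/Q'$ is the torus $\bar T=T/(Q\cap T)$. Let $E$ be the tangent space of $G/Q'$ at the base point, on which $B$ acts by conjugation. By \eqref{wenzel}, $E/\operatorname{Lie}\bar T$ embeds into $\bigoplus_\alpha(\mf g/\mf p^\alpha)^{(q_\alpha)}$. No structure constant of the root system vanishes in $k$, so $(\mf g/\mf p^\alpha)^U$ is the line of weight $-\alpha$. Hence the weights of $E^U$ are among $0$ and the $-q_\alpha\alpha$. The weight space of $E$ for $-q_\alpha\alpha$ is the tangent line of the curve $u_{-\alpha}(x)Q'$, on which $x^{q_\alpha}$ is a coordinate.

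Suppose that this line is fixed by $U$, and let $\chi$ be a character of $\bar T$. The function $u^-g\mapsto\chi(g)$ on $U^-P$ descends to an open subset of $G/Q'$ and is constant on our curve. So its derivative along the translated curve $u_\alpha(1)u_{-\alpha}(x)Q'$ vanishes at the base point. On that curve the function equals $(1+x)^{\langle\chi,\alpha^\vee\rangle}$. We conclude that
\begin{equation}\label{divides}
pq_\alpha\text{ divides }\langle\chi,\alpha^\vee\rangle\text{ for every character $\chi$ of $\bar T$.}
\end{equation}

Assume $Q\ne Q'$. As $Q$ is connected, the tangent space $E'\subseteq E$ of $Q/Q'$ is non-zero. It contains a $U$-fixed eigenvector $\xi$ of $Q\cap T$. Suppose that $\xi$ has components of two different $T$-weights $\mu$ and $\nu$. Then $\nu-\mu$ is a character of $\bar T$. We can arrange that $\mu=-q_\alpha\alpha$, and that either $\nu=0$ or $\nu=-q_\gamma\gamma$ with $\langle\gamma,\alpha^\vee\rangle\in\{0,-1\}$. Then $\langle\nu-\mu,\alpha^\vee\rangle$ is $2q_\alpha$ or $2q_\alpha+q_\gamma$. For $p\ge5$ this contradicts \eqref{divides}. So $\xi$ is a $T$-eigenvector, and it lies in $\bigcap_ttE'=0$, which is absurd.

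Thus $Q=Q'$ is the kernel of $P\to\bar T$. The last assertion follows, since a character of $P$ is determined by its restriction to $T$.
\end{proof}

\begin{prop}\label{normalizer}
Let $K\subseteq G$ be a subgroup scheme such that $G/K$ is spherical. Then $K$ is normalized by $N_G(K_\red)^\circ$.
\end{prop}

\begin{proof}
Since $K=K^\circ K_\red$, we may assume that $K$ is connected. Put $K_1=K_\red$, and conjugate so that $B^-K_1$ is open in $G$. Choose a cocharacter $\lambda$ of $T$ such that conjugation by $\lambda(\tau)$ contracts $U^-$ as $\tau\to0$. The closure $\mc K\subseteq G\times\Aff^1$ of the family $\lambda(\tau)K_1\lambda(\tau)^{-1}$ is a flat subgroup scheme.

We recall why its fiber $K_0$ over $0$ contains $U$. For $u\in U$, the arc $u(\tau)=\lambda(\tau)^{-1}u\lambda(\tau)$ tends to $1$. The morphism $K_1\to B^-\backslash G$ is flat. So after a ramified base change there is an arc $h(\tau)=b(\tau)u(\tau)$ in $K_1$, with $b(\tau)\in B^-$ and $b(0)=1$. Then $\lambda(\tau)h(\tau)\lambda(\tau)^{-1}$ tends to $u$.

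The quotient $(G\times\Aff^1)/\mc K$ is a scheme \cite{An}. Let $l$ be the length of $K/K_1$. Let $\mc Z$ be the Hilbert scheme of subschemes of length $l$ in the $l$-th infinitesimal neighborhood of the unit section of this quotient. It is projective over $\Aff^1$, and $\Gm$ acts on it through conjugation by $\lambda$. Let $C$ be the orbit of the point $K/K_1$ under $N_G(K_1)^\circ$, in the fiber of $\mc Z$ over $1$. The closure of $\Gm\cdot C$ is irreducible of dimension $\dim C+1$ and proper over $\Aff^1$. So its fiber $C_0$ over $0$ is non-empty of dimension $\dim C$.

A flat limit of subgroup schemes is a subgroup scheme. Hence every point of $C_0$ has the form $Q/K_0$, where $Q\supseteq K_0$ is a subgroup scheme and $Q/K_0$ is local of length $l$. It follows that $Q=Q^\circ K_0$ and
\[
U\subseteq(K_0)^\circ_\red\subseteq Q^\circ\subseteq{}_rG\,(K_0)^\circ_\red
\]
for some $r$ independent of $Q$. These bounds leave finitely many possibilities for $Q^\circ\cap T$ and, by \eqref{wenzel}, for $Q^\circ T$. By Lemma~\ref{horo} the set $C_0$ is finite. Thus $\dim C=0$, and the connected orbit $C$ is a point.
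\end{proof}

\begin{table}[htbp]
\caption{Additional primitive spherical triples for $p=2$. See \eqref{tails} for $(G_1,H_1,W)$. In item 5, $\Spin_7$ is embedded by its spin representation. In items 9 and 13, $Sp_2$ is embedded diagonally. Items 12 and 13 are due to Knop and R\"ohrle.}
\label{new}
\small
\[
\begin{array}{rllll}
&G&H&V&\\\hline
1&\ssG_2&\ssG_2&k^6&\\
2&Sp_{2n}&Sp_{2n}&k^{2n}\oplus\Delta_n&n=2,3\\\hline
3&\Spin_{2n+2}&\Spin_{2n+1}&k^{2n}&n\ge2\\
4&\Spin_7&\ssG_2&k^6&\\
5&\Spin_9&\Spin_7&k^6&\\
6&\ssF_4&\Spin_9&k^8&\\
7&Sp_{2m+4}&Sp_4\times Sp_{2m}&\Delta_2&m\ge1\\
8&Sp_8&Sp_6\times Sp_2&\Delta_3&\\
9&Sp_{2n+2}\times Sp_{2m+2}&Sp_{2n}\times Sp_2\times Sp_{2m}&\Delta_n&n=2,3;\ m\ge0\\
10&Sp_{2n+2}\times G_1&Sp_{2n}\times Sp_2\times H_1&\Delta_n\oplus(k^2\otimes W)&n=2,3\\
11&Sp_8\times G_1&\ssG_2\times Sp_2\times H_1&k^2\otimes W&\\\hline
12&Sp_8&\ssG_2\times Sp_2&0&\\
13&Sp_8\times Sp_{2m+2}&\ssG_2\times Sp_2\times Sp_{2m}&0&m\ge0\\\hline
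\end{array}
\]
\end{table}

\begin{table}[htbp]
\caption{Non-trivial base components with an exotic edge. The triple $(G_0,H_0,M)$ is given by its number in Table~\ref{new}, and $H_j$ is the first factor of $H_0$. The fourth column lists composition factors; $\chi$ is a non-trivial character of $\Gm$.}
\label{bases}
\small
\[
\begin{array}{llllll}
&\text{item}&L_j&M|_{L_j}&\dim M&b\\\hline
\text{(a)}&3&\Spin_{2n}&k^{2n}&2n&n^2\\
\text{(b)}&4,\ 5&SL_3&k^3\oplus(k^3)^*&6&5\\
\text{(c)}&6&\Spin_7&\Delta_3&8&12\\
\text{(d)}&7&SL_2\times SL_2&k^2\otimes k^2&4&4\\
\text{(e)}&8&Sp_4\times SL_2&\Delta_2\otimes k^2&8&8\\
\text{(f)}&9&Sp_{2n-2}\times\Gm&\Delta_{n-1}\otimes(\chi\oplus\chi^{-1})&2^n&2^n-1\\\hline
\end{array}
\]
\end{table}

\clearpage

\begin{thebibliography}{FvdK}

\bibitem[An]{An} S.~Anantharaman, Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1, \emph{M\'em. Soc. Math. France} \textbf{33} (1973), 5--79.

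\bibitem[BaR]{BaR} P.~Bardsley and R.W.~Richardson, \'Etale slices for algebraic transformation groups in characteristic $p$, \emph{Proc. London Math. Soc.} (3) \textbf{51} (1985), 295--317.

\bibitem[BeR]{BeR} C.~Benson and G.~Ratcliff, A classification of multiplicity free actions, \emph{J. Algebra} \textbf{181} (1996), 152--186.

\bibitem[Bri]{Bri} M.~Brion, Classification des espaces homog\`enes sph\'eriques, \emph{Compos. Math.} \textbf{63} (1987), 189--208.

\bibitem[Bru]{Bru} J.~Brundan, Dense orbits and double cosets, \emph{Algebraic groups and their representations (Cambridge, 1997)}, Kluwer, Dordrecht (1998), 259--274.

\bibitem[FvdK]{FvdK} V.~Franjou and W.~van der Kallen, Power reductivity over an arbitrary base, \emph{Doc. Math.}, Extra volume Suslin (2010), 171--195.

\bibitem[Ja]{Ja} J.C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., Providence (2003).

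\bibitem[Kac]{Kac} V.~Kac, Some remarks on nilpotent orbits, \emph{J. Algebra} \textbf{64} (1980), 190--213.

\bibitem[Kn1]{Kn1} F.~Knop, The Luna--Vust theory of spherical embeddings, \emph{Proceedings of the Hyderabad Conference on Algebraic Groups (1989)}, Manoj Prakashan, Madras (1991), 225--249.

\bibitem[Kn2]{Kn2} F.~Knop, On the set of orbits for a Borel subgroup, \emph{Comment. Math. Helv.} \textbf{70} (1995), 285--309.

\bibitem[Kn3]{Kn3} F.~Knop, Localization of spherical varieties, \emph{Algebra Number Theory} \textbf{8} (2014), 703--728.

\bibitem[Kn4]{Kn4} F.~Knop, Spherical roots of spherical varieties, \emph{Ann. Inst. Fourier} \textbf{64} (2014), 2503--2526.

\bibitem[KR1]{KR1} F.~Knop and G.~R\"ohrle, Spherical subgroups in simple algebraic groups, \emph{Compos. Math.} \textbf{151} (2015), 1288--1308.

\bibitem[KR2]{KR2} F.~Knop and G.~R\"ohrle, Spherical subgroups in reductive algebraic groups, preprint (2026), arXiv:2607.03864.

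\bibitem[KVS]{KVS} F.~Knop and B.~Van Steirteghem, Classification of smooth affine spherical varieties, \emph{Transform. Groups} \textbf{11} (2006), 495--516. Numbering as in arXiv:math/0505102.

\bibitem[Kr]{Kr} M.~Kr\"amer, Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen, \emph{Compos. Math.} \textbf{38} (1979), 129--153.

\bibitem[Le]{Le} A.~Leahy, A classification of multiplicity free representations, \emph{J. Lie Theory} \textbf{8} (1998), 367--391.

\bibitem[Lo]{Lo} I.~Losev, Proof of the Knop conjecture, \emph{Ann. Inst. Fourier} \textbf{59} (2009), 1105--1134.

\bibitem[L\"u]{Lue} F.~L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} \textbf{4} (2001), 135--169.

\bibitem[Lu]{Lu} D.~Luna, Slices \'etales, \emph{M\'em. Soc. Math. France} \textbf{33} (1973), 81--105.

\bibitem[MT]{MT} M.~Maccan and R.~Terpereau, Horospherical subgroups in positive characteristic, preprint (2025), arXiv:2509.15003.

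\bibitem[Mi]{Mi} I.V.~Mikityuk, On the integrability of invariant Hamiltonian systems with homogeneous configuration spaces, \emph{Math. USSR-Sb.} \textbf{57} (1987), 527--546.

\bibitem[PVS]{PVS} G.~Pezzini and B.~Van Steirteghem, Combinatorial characterization of the weight monoids of smooth affine spherical varieties, \emph{Trans. Amer. Math. Soc.} \textbf{372} (2019), 2875--2919.

\bibitem[Ri]{Ri} R.W.~Richardson, Affine coset spaces of reductive algebraic groups, \emph{Bull. London Math. Soc.} \textbf{9} (1977), 38--41.

\bibitem[We]{We} C.~Wenzel, Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field, \emph{Trans. Amer. Math. Soc.} \textbf{337} (1993), 211--218.

\end{thebibliography}
\end{document}
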